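\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\per}[1]{|\partial #1|}
\newcommand{\Ot}{\tilde O}

\begin{document}

\title{Tight Pants Are Hard to Find:\\
Hardness of Sum of Perimeter Clustering\\ and Shortest Pants Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that it is strongly NP-hard to find a pants decomposition of minimum total length for a set of points in the Euclidean plane, or a hierarchical clustering of the points minimizing the sum of the perimeters of the clusters. This answers questions asked in 2006 by Poon and Thite and by Eppstein. Both problems are also NP-hard in the hyperbolic plane, and shortest pants decomposition is NP-hard on combinatorial surfaces, even on closed unweighted triangulations. The proof uses an entropy inequality to determine all near-optimal clusterings of a certain planar point set, and then encodes a Boolean formula in a small perturbation of that set.
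\end{abstract}

\section{Introduction}

Split a finite set of sites into two parts, split each part again, and continue until only single sites remain. The sets that arise form a \emph{hierarchical clustering}. When the sites lie in the plane, a natural measure of its quality is its \emph{total perimeter}, the sum over all clusters $C$ of the perimeter $\per{C}$ of the convex hull of $C$.

Requiring the clusters to be outlined by disjoint curves leads to a basic object of surface topology. A \emph{pair of pants} is a sphere with three holes, and a \emph{pants decomposition} is a family of disjoint simple closed curves that cuts a surface into pairs of pants. In the plane, the sites and the point at infinity count as holes. The \emph{shortest pants decomposition} problem, attributed in~\cite{Epp} to Erickson and Whittlesey, is to minimize the total length of the curves.

Colin de Verdi\`ere and Lazarus~\cite{CL} showed how to shorten a given pants decomposition as far as possible within its homotopy class. For sites in the Euclidean plane, Poon and Thite~\cite{PT} gave a polynomial time approximation scheme, and exact algorithms for collinear sites and for rectangular curves. They asked whether the general planar problem is NP-hard. Eppstein~\cite{Epp} introduced the clustering problem and gave $O(n\log n)$ time constant factor approximations for both problems, in the Euclidean and hyperbolic planes. He proved hardness for a related problem, with spanning tree lengths in an arbitrary metric space, but left the complexity of the four geometric problems open. Colin de Verdi\`ere, Hubard, and de Mesmay~\cite{CHM} later pointed out that no hardness result was known for shortest pants decomposition even on general surfaces, and the problem is listed as open in the survey~\cite{Col}. Worst-case bounds on the total length have also been studied~\cite{CHM,GPY,Par}.

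Results on neighboring problems point in both directions. Shortest cut graphs~\cite{EH} and shortest splitting cycles~\cite{CCELW} are NP-hard to find, as are optimal hierarchical clusterings of similarity graphs~\cite{Das}. However, a single-level partition of planar sites into a given number of clusters of minimum total perimeter can be found in polynomial time~\cite{Fence}.

The obstacle to a conventional planar reduction is that a hierarchy must continue above the scale of the gadgets. Its large clusters cut through the wires of the construction, and can gain more by moving a cut than a small gadget can charge for it. We therefore begin by finding a set whose near-optimal clusterings can be described at all scales at once. Our tool is an entropy bound. Eppstein~\cite{Epp} used entropy to bound the cost of a metric clustering to within a constant factor; here we need a two-dimensional bound sharp enough to identify the clusters themselves.

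\section{New Results}

Our main results are as follows.
\begin{itemize}
\item Shortest pants decomposition and minimum total perimeter clustering are NP-hard in the Euclidean plane, even for sites with polynomially bounded integer coordinates (Theorem~\ref{thm:euclid}). Unless $\mathrm{P}=\mathrm{NP}$ neither has a fully polynomial approximation scheme, so the scheme of Poon and Thite cannot be strengthened to one.
\item The curves of a shortest planar pants decomposition need not be convex (Corollary~\ref{cor:convex}). This answers a second question from~\cite{PT}.
\item Both problems are NP-hard in the hyperbolic plane (Theorem~\ref{thm:hyp}).
\item Shortest pants decomposition is NP-hard on unweighted triangulated surfaces, both for genus zero surfaces with boundary and for closed orientable surfaces (Theorem~\ref{thm:surf}).
\end{itemize}
All of these follow from one reduction from 3SAT. It uses no computer verification.

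\section{Clusters, Drawings, and Pants}

From now on a \emph{clustering} of a set $P$ of $n$ sites is a hierarchical one. It has $2n-1$ clusters, including $P$ and the singletons. A \emph{drawing} of a clustering assigns a region to each cluster. The region of a singleton is its site, and every other region is a segment or simple polygon with vertices at sites. The regions of two siblings must be disjoint and lie in the region of their parent. The \emph{length} of the drawing is the total boundary length of the regions, with segments counted twice.

The following observations, which are essentially from~\cite{Epp}, let us treat the two problems together.

\begin{lemma}\label{lem:draw}
If $P$ has a pants decomposition of length $L$, it has a clustering of total perimeter at most $L+\per{P}$. If a clustering has a drawing of length $K$, then its total perimeter is at most $K$, and for every $\epsilon>0$ there is a pants decomposition of length at most $K-\per{P}+\epsilon$.
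\end{lemma}

\begin{proof}
The sets enclosed by the curves of a pants decomposition, with $P$ and the singletons, form a clustering. A curve enclosing $C$ has length at least $\per{C}$, which gives both bounds on total perimeter. Given a drawing, offset the boundary of the region of each cluster $C$ outward by $\delta|C|$. For small $\delta$ the resulting curves are simple and disjoint, and their lengths converge to the boundary lengths as $\delta\to0$. Discard the curves of $P$ and of the singletons.
\end{proof}

Thus we will construct a set that has a short drawing if a given formula is satisfiable, and no clustering of small total perimeter otherwise. As in many reductions (for instance those of~\cite{LMS}), variables will correspond to long rows and clauses to groups of columns. Each row will have slightly more than a power of two sites, and the only freedom in a good clustering will be where to absorb the surplus. These choices shift the boundaries of the large clusters. Since a straight boundary is shorter than a jagged one, all rows must make nearly the same choices, and their common choice selects a literal from each clause. The small differences that remain between rows record a truth assignment.

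\section{A Rigid Set of Sites}

Let $\varphi$ be a formula with $p$ clauses, each having three literals on distinct variables. Satisfiability of such formulas is NP-complete~\cite{GJ}. By adding unused variables, assume that there are $m/2$ variables, where $m=2^q$. Let $M$ be a large power of four, and put $R=M^{7/2}$ and $G=3(p+2)$. Define powers of two
\[
w_0=M,\qquad w_r=2^{10(r-1)}R\quad(1\le r<q),\qquad w_q=N,
\]
where $N$ is the least power of two that is at least $2^{10}Gw_{q-1}$. Finally, let
\[
\rho=N/R,\qquad S=100m\rho,\qquad T=(p+2)S .
\]
The numbers $\rho$, $S$, and $T$ are polynomial in the size $|\varphi|$ of the formula and do not depend on $M$.

We write $\Ot(f)$ for a quantity whose absolute value is at most $f$ times a fixed polynomial in $|\varphi|$ and $\log M$. We take $M$ to be the least power of four exceeding a sufficiently large fixed power of $|\varphi|$. Then every quantity $\Ot(M^{-1/2})$ below is as small as we need, and the construction has polynomial size. Logarithms are binary, $0\log0=0$, and $\lambda=1/\ln2$.

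\subsection{Rows, Bundles, and Boxes}

A \emph{row} consists of $N+T$ sites on a horizontal line, at $x=1,2,\dots,N+T$. Define heights
\[
H_0=0,\qquad H_r=H_{r-1}+\lambda w_{r-1}/2 .
\]
A \emph{bundle} of rank $0$ is a row. A bundle of rank $r\ge1$ consists of two bundles of rank $r-1$, its \emph{halves}, placed one above the other so that its top and bottom rows are at distance $H_r$. Let $P_0$ be a bundle of rank $q$. It has $m$ rows and $n=m(N+T)$ sites. Consecutive $w_r$ differ by a factor of at least $2^{10}$, so
\begin{equation}\label{eq:heights}
w_{r-1}/2\le H_r\le w_{r-1},\qquad H_{r-1}\le w_{r-1}/1024 .
\end{equation}

A \emph{configuration} of a row is a choice of $T$ disjoint pairs of consecutive sites. We call each pair a \emph{twin}. Counting a twin as one item, the row has $N$ items, which we group into \emph{blocks} of $M$ consecutive items. \emph{Cut} $c$ is the boundary after the $c$th block, and its \emph{shift} $\sigma_c$ is the number of twins to its left. Thus cut $c$ passes between the sites $cM+\sigma_c$ and $cM+\sigma_c+1$.

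For a power of two $w\ge M$, a \emph{span} of width $w$ is the range of blocks between cuts $kw/M$ and $(k+1)w/M$, for an integer $k$. Given a configuration for each row, a \emph{box} of rank $r\ge1$ is the union of the blocks of a rank $r$ bundle in one span, whose width $w$ satisfies $w_{r-1}\le w\le w_r$. If $w>w_{r-1}$, the box splits into a left and a right box. If $w=w_{r-1}$, it splits into an upper and a lower box of rank $r-1$, or into two blocks when $r=1$. Split each block by repeatedly bisecting its sequence of items, and finally split the twins. We call a clustering obtained in this way \emph{canonical}.

To compare other clusterings with these, it is convenient to charge $\per{C}+2$ for each cluster $C$. Let $V(C)$ be the sum of the charges of $C$ and its descendants. The \emph{cost} of a clustering is the sum of all charges, which is its total perimeter plus $4n-2$.

The \emph{trace} of a cluster on a row is its intersection with that row. For a cluster $C$ contained in a bundle $B$ of rank $r$, we write $a$ and $b$ for the sizes of its traces on the top and bottom rows of $B$, and $d=|a-b|$. When $r=0$, $a=b=|C|$. The smallest bundle containing $C$ is its \emph{home}. Taking $B$ to be the home, define the \emph{excess}
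\[
e(C)=\per{C}+2-(a+b+2H_r).
\]
The sum of $a+b+2H_r$ over all clusters has the same value $V_0$ for every canonical clustering. Indeed, the number of boxes of each rank containing a given site is fixed, and within the blocks of a row exactly $2T$ sites have depth $\log M+1$ while the rest have depth $\log M$. If all rows have the same configuration, then all excesses vanish and the cost is $V_0$.

\begin{lemma}\label{lem:trap}
Let $C$ have a home of rank $r$. Then $e(C)\ge d-2H_r$. If $r\ge1$, then
\[
e(C)\ge \frac{d^2}{d+4H_r}-4H_{r-1},
\]
and the last term may be omitted when $a,b>0$. Whenever $a,b>0$ we have $e(C)\ge0$, and $e(C)\ge1$ unless the top and bottom traces are intervals of consecutive sites.
\end{lemma}

\begin{proof}
The case $r=0$ is immediate. Otherwise, the highest and lowest rows met by $C$ are at a distance $H\ge H_r-2H_{r-1}$, with $H=H_r$ if $a,b>0$. The traces on them have lengths $\ell_1\ge a-1$ and $\ell_2\ge b-1$. They form a trapezoid of perimeter at least $\ell_1+\ell_2+\sqrt{4H^2+(\ell_1-\ell_2)^2}$, an expression that is nondecreasing in each $\ell_i$. Hence $e(C)\ge\sqrt{4H^2+d^2}-2H_r$. The bounds follow because $\sqrt{4H_r^2+d^2}-2H_r\ge d^2/(d+4H_r)$. If $a,b>0$, then also $e(C)\ge(\ell_1-a+1)+(\ell_2-b+1)$, which gives the last claim.
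\end{proof}

\subsection{An Entropy Inequality}

For $u,v\ge0$ define
\[
J(u,v)=u\log u+v\log v-(u+v)\log\frac{u+v}2,\qquad
D_w(u)=u\log\frac uw-\lambda(u-w).
\]
With $t=(u-v)/(u+v)$ we have $J=\lambda(u+v)\sum_{k\ge1}t^{2k}/(2k(2k-1))$, and $J=u+v$ when $t=1$. Therefore
\begin{equation}\label{eq:J}
\frac{(u-v)^2}{2(u+v)}\le J(u,v)\le\frac{(u-v)^2}{u+v}\le|u-v| ,
\end{equation}
where all terms are zero if $u=v=0$. The function $D_w(u)=wD_1(u/w)$ is convex, with a nondegenerate minimum of $0$ at $u=w$. The minimum of $D_w(u)-ku$ is at $u=2^kw$, so
\begin{equation}\label{eq:D}
D_w(u)\ge ku-\lambda w(2^k-1).
\end{equation}

Each bundle $B$ assigns weights to its sites. In a bundle of rank $0$ each site has weight $2$. In a bundle of rank $r\ge1$, sites inherit their weights from the two halves, with two increments. Sites on the top and bottom rows of $B$ gain $1$. Sites on the bottom row of the upper half and the top row of the lower half gain $\log w_{r-1}+\lambda$. (When $r=1$, each site receives both increments.) For a cluster $C\subseteq B$, let $\nu_B(C)$ be the total weight of its sites, and define its \emph{slack} by
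\[
s_B(C)=V(C)+2H_r-\nu_B(C)-(a+b)\log\frac{a+b}2 .
\]
The \emph{total slack} $s=s_{P_0}(P_0)$ differs from the cost by a constant that does not depend on the clustering.

A single site has slack zero in its row. All other slacks are determined by two identities, which follow by substitution in the definition. First, if $B$ is the home of $C$, and $C$ has children $C_1,C_2$ with counts $a_i,b_i$ in $B$, then
\begin{equation}\label{eq:split}
s_B(C)=s_B(C_1)+s_B(C_2)+e(C)+J(a_1+b_1,\,a_2+b_2).
\end{equation}
We call this a \emph{split}. Second, if $C$ lies in the upper half $B'$ of $B$, and has $a'$ sites on the bottom row of $B'$, then
\begin{equation}\label{eq:descent}
s_B(C)=s_{B'}(C)+D_{w_{r-1}}(a')-J(a,a').
\end{equation}
We call this a \emph{descent}. Descents into the lower half are symmetric, and we do not treat them separately.

The last term of (\ref{eq:descent}) is negative, as is the excess of some clusters that miss an extreme row. The next lemma shows that the other terms always pay for these. Say that $C$ is \emph{light} in $B$ if $r\ge1$ and $a+b\le w_{r-1}/2$.

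\begin{lemma}\label{lem:slack}
In any clustering of $P_0$, let $C$ be a cluster contained in a bundle $B$ of rank $r$. If $r\ge1$, write $w=w_{r-1}$.
\begin{enumerate}
\item[(a)] For every integer $k\ge0$, $s_B(C)\ge kd-4(2^k-1)H_r$. In particular $s_B(C)\ge0$.
\item[(b)] If $C$ is light, $s_B(C)\ge w/50$.
\item[(c)] In a descent, $s_B(C)\ge\frac12\bigl(s_{B'}(C)+D_w(a')\bigr)\ge J(a,a')$.
\item[(d)] In a split, $s_B(C)-s_B(C_i)\ge J(a_1+b_1,a_2+b_2)$ for each child. If $C$ is light, this difference is also at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$ and then on $|C|$. The base case of a site in its row is trivial.

\emph{Descents.} Put $H=H_{r-1}$ and $d'=|a-a'|$. By (\ref{eq:descent}), part (c) amounts to $2J(a,a')\le s_{B'}(C)+D_w(a')$. There are three cases.
\begin{itemize}
\item If $d'\ge28H$, then (a) with $k=3$ gives $s_{B'}(C)\ge2d'\ge2J(a,a')$.
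\item If $d'<28H$ and $a+a'\ge64H$, then $a,a'>0$ and $B'$ is the home of $C$. By (\ref{eq:split}) and Lemma~\ref{lem:trap}, $s_{B'}(C)\ge e(C)\ge d'^2/(32H)\ge2J(a,a')$.
\item If $a+a'<64H$, then $a+a'<w/16$. So $J(a,a')\le w/16$, while $D_w(a')\ge D_w(w/16)>w$.
\end{itemize}

For (b), suppose $a\le w/2$. If $a'\le3w/4$, then $D_w(a')\ge D_w(3w/4)>w/25$. Otherwise $a\le2a'/3$, and (\ref{eq:J}) gives $J(a,a')\ge a'/30\ge w/40$. In both cases (b) follows from (c).

Part (c) also gives (a) for $k=0$. For $k\ge1$, apply (a) in $B'$ with $k+1$ in place of $k$, followed by (\ref{eq:J}) and (\ref{eq:D}):
\begin{align*}
s_B(C)&\ge kd'+D_w(a')-4(2^{k+1}-1)H\\
&\ge ka-(2^k-1)(\lambda w+12H)\ \ge\ ka-4(2^k-1)H_r .
\end{align*}
The last step uses $\lambda w\le2H_r$ and (\ref{eq:heights}). Since $b=0$, this is (a).

\emph{Splits.} If $C$ is light then so are its children. Each has slack at least $w/50$, while $e(C)\ge-4H_{r-1}\ge-w/256$. Parts (b) and (d) follow from (\ref{eq:split}). If $C$ is not light, we claim that $e(C)\ge0$, which again gives (d). Lemma~\ref{lem:trap} says so if $a,b>0$. Otherwise $d>w/2$, and the same lemma gives $e(C)\ge w/18-w/256$.

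Part (d) implies (a) for $k=0$. For $k\ge1$, apply (a) to both children with $k-1$ in place of $k$, and use $e(C)\ge d-2H_r$:
\[
s_B(C)\ge(k-1)d-8(2^{k-1}-1)H_r+d-2H_r\ge kd-4(2^k-1)H_r.\qedhere
\]
\end{proof}

Starting from the pair $(B,C)=(P_0,P_0)$, apply splits and descents until only single sites in their rows remain. Call the pairs that arise \emph{visited}. They include every cluster paired with its home, and every maximal cluster within a half of a bundle $B$ paired with $B$.

\begin{lemma}\label{lem:depth}
In a clustering with total slack $s$, every visited pair has slack at most $ms$, and every site belongs to $\Ot(1+s)$ clusters.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slack}, slack does not increase at a split and at most doubles at a descent. There are $q$ descents on the way to any site, and $2^q=m$.

Now follow the splits on the way to one site, within a fixed bundle. By Lemma~\ref{lem:slack}(d) and (\ref{eq:J}), each of them either decreases the slack by at least $1/8$, or multiplies a positive integer value of $a+b$ by at most $3/4$. So there are $O(ms+\log N)$ such splits for each of the $q+1$ ranks.
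\end{proof}

\subsection{Near-Optimal Clusterings}

\begin{lemma}\label{lem:rigid}
A clustering of $P_0$ with cost $V_0$ has total slack $s_0=\Ot(1)$. Every clustering of $P_0$ with cost less than $V_0+1$ is canonical.
\end{lemma}

\begin{proof}
To bound $s_0$, expand (\ref{eq:split}) and (\ref{eq:descent}) for a canonical clustering whose rows all have the same configuration. A cluster with no twin contributes nothing. There are $\Ot(1)$ other clusters, and each contributes $O(T)$.

Now take any clustering of cost less than $V_0+1$. By Lemma~\ref{lem:depth}, all visited pairs have slack $\Ot(1)$. We determine first the shape of its tree, and then its clusters.

\emph{The shape.} By Lemma~\ref{lem:slack}(b), no visited pair is light. By parts (c) and (d) and (\ref{eq:J}), there is a $\delta=\Ot(M^{-1/2})$ such that the following hold for visited pairs of rank $r\ge1$. In a descent, $a$ and $a'$ are both $(1\pm\delta)w_{r-1}$. In a split, each child receives a fraction $(1\pm\delta)/2$ of $a+b$.

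Let $C$ be a maximal cluster within a bundle $B$ of rank $r\ge1$. Either $C=P_0$, or $(B,C)$ is reached by a descent. In both cases $a$ and $b$ are $(1\pm\delta)w_r$, so $B$ is the home of $C$. Follow splits from $C$ until reaching clusters that lie in a half of $B$, and call these clusters \emph{pieces}. As no visited pair is light, a piece has depth $k=O(\log N)$ below $C$, and
\[
2^{1-k}w_r(1\pm\delta)^{k+1}=(1\pm\delta)w_{r-1}.
\]
Since $k\delta$ is small and $w_r/w_{r-1}$ is a power of two, this forces $2^k=2w_r/w_{r-1}$. The pieces are thus the leaves of a perfect binary tree. Two sibling pieces lie in opposite halves, since their parent has home $B$. By downward induction on $r$, each bundle of rank $r$ has exactly $N/w_r$ maximal clusters. Moreover, the sum of $a+b+2H_r$ over the clusters whose homes have positive rank is the same as in a canonical clustering.

\emph{The blocks.} Let $j=\log M$, and let $k_x$ be the depth of site $x$ below the maximal cluster of its row that contains it. The sum of $a+b$ over the clusters within one row is $2\sum_x(k_x+1)$. Kraft's equality gives $\sum_x2^{-k_x}=N/M$ for each row. Comparing with a canonical clustering, we find that the cost is exactly
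\[
V_0+\sum_C e(C)+2\sum_{x\in P_0}\bigl(k_x-j-2+2^{j+1-k_x}\bigr).
\]
The expression in parentheses is zero for $k_x\in\{j,j+1\}$ and is at least $1/2$ for every other integer. Each cluster meets the top and bottom rows of its home, so each excess is nonnegative. Hence all $k_x$ are $j$ or $j+1$, and all excesses are less than $1$. By Lemma~\ref{lem:trap}, the clusters within a row are intervals. They are therefore the blocks of a configuration and their canonical subdivisions.

\emph{The boxes.} Suppose inductively that the pieces in a bundle $B$ of rank $r$ are boxes (or blocks) of width $w=w_{r-1}$. A cluster $i\ge1$ levels above the pieces consists of $2^{i-1}$ pieces from each half. Its top trace is an interval, so its upper pieces are consecutive. The clusters at this level partition $B$, so these pieces fill a span of width $2^{i-1}w$. The same holds for the lower pieces. If the two spans were different, the left ends of the top and bottom traces would be at least $w-T\ge w/2$ apart horizontally. The excess would then be at least $\sqrt{H_r^2+w^2/4}-H_r>1$. So the cluster is a box.
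\end{proof}

\begin{theorem}\label{thm:stable}
Let $P$ be obtained from $P_0$ by moving $\Ot(1)$ sites, each by a distance $\Ot(1/M)$. Then every clustering of $P$ with cost at most $V_0+1/2$ is canonical.
\end{theorem}

\begin{proof}
Let $s$ be the total slack of the corresponding clustering of $P_0$, whose cost is $V_0+s-s_0$. Moving a site by $\epsilon$ changes the perimeter of each cluster containing it by at most $2\epsilon$. By Lemma~\ref{lem:depth}, $s-s_0\le1/2+\Ot((1+s)/M)$. As $s_0=\Ot(1)$, it follows that $s-s_0<1$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\section{Programming a Row}

Call the upper row of each rank one bundle a \emph{signal row}. We form our instance $P$ by displacing some sites of the signal rows vertically. The bottom row of a box is never a signal row. In this section we consider one signal row, and write $y(x)$ for the upward displacement of its site $x$.

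For an interval $I$ of sites in the row, let $U^+(I)$ and $U^-(I)$ be the amounts by which the lengths of its upper and lower hulls exceed its horizontal extent. Define the \emph{energy} of a configuration of the row to be
\[
E=\sum_{\text{clusters }I}\bigl(U^+(I)+U^-(I)\bigr)
+\sum_{\text{boxes}}\bigl(U^+(I)+y(\min I)+y(\max I)\bigr).
\]
The first sum is over the canonical clusters within the row. The second is over the boxes having this row on top, and there $I$ denotes the top trace. We will see that the energy accounts for the effect of the displacements on the cost.

We call the terms $U^\pm$ \emph{hull terms}, and the others \emph{corner terms}. Hull terms are nonnegative. Let $\mu_c\ge1$ be the number of these boxes that end at an interior cut $c$. The same number begin there, so the corner terms at that cut sum to
\begin{equation}\label{eq:corner}
\mu_c\bigl(y(cM+\sigma_c)+y(cM+\sigma_c+1)\bigr).
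\end{equation}
If $c$ is odd, $\mu_c=1$. The sites that can appear in (\ref{eq:corner}) are $cM,\dots,cM+T+1$, which we call the \emph{window} of the cut.

For $g=1,\dots,G$, let $c_g=(g-1)w_{q-1}/M+8$. \emph{Gadget} $g$ displaces the sites of four windows (Figure~\ref{fig:gadget}). It has \emph{ramps} at cuts $c_g$ and $c_g+4$, and \emph{gates} at cuts $c_g+1$ and $c_g+3$. A configuration is \emph{tidy} if every twin lies in the two blocks between the gates of some gadget, and each gadget holds an even number of twins. In that case let $z_g$ be the number of twins in the first $g$ gadgets, so that $0=z_0\le z_1\le\dots\le z_G=T$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.4cm]
\draw[thick,dotted] (-.4,0)--(4.4,0) (-.4,1.2)--(4.4,1.2);
\draw (0,0)--(0,1.8)--(4,1.5)--(4,0)--cycle;
\foreach \i in {1,2,3} \draw[dashed] (\i,0)--(\i,1.2);
\node[below] at (0,0) {$c_g$};
\foreach \i in {1,2,3,4} \node[below] at (\i,0) {$c_g+\i$};
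\foreach \i/\name in {0/ramp,1/gate,3/gate,4/ramp} \node at (\i,2.1) {\name};
\draw[<->] (1,.7)--node[fill=white]{twins}(3,.7);
\end{tikzpicture}
\caption{A gadget in the upper row of a rank one bundle, not to scale. The heights of the two upper corners of the box depend on the shifts at its two ends, so its top edge couples these shifts.}
\label{fig:gadget}
\end{figure}

\subsection{Ramps}

The ramps reward a row for keeping its twins together. For even $\sigma$ from $0$ to $T$, set
\begin{align*}
y(c_gM+\sigma+1)=-y(c_gM+\sigma)&=(T-\sigma)/M,\\
y((c_g+4)M+\sigma)=-y((c_g+4)M+\sigma+1)&=\sigma/M .
\end{align*}
At a ramp, (\ref{eq:corner}) is zero if the shift is even and $2\mu_c/M$ if it is odd.

All displacements outside the ramps will be $\Ot(M^{-2})$. We use four elementary facts about the hull terms.
\begin{enumerate}
\item[(H1)] The upper hull of $I$ is the shortest graph of a function that joins the ends of $I$ and passes on or above its sites. The lower hull is described symmetrically.
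\item[(H2)] Only $\Ot(1)$ canonical clusters contain displaced sites. Each of their hull terms is $\Ot(M^{-2})$, by comparison with the path through all sites of $I$.
\item[(H3)] At distance $M/2$ or more from all ramps, every hull has slope $\Ot(M^{-2})$. For, a hull edge passing there either has horizontal extent at least $M/2$ or has neither endpoint in a ramp.
\item[(H4)] Over $\Ot(1)$ unit intervals, a graph of slope $\Ot(M^{-2})$ has length within $\Ot(M^{-4})$ of its horizontal extent.
\end{enumerate}
Let $\kappa=1/(8M^3)$.

\begin{lemma}\label{lem:ramp}
Suppose that only the ramps are displaced. There are functions $u_1,\dots,u_G$ on $\{0,\dots,T\}$, with values $\Ot(M^{-2})$, such that in every tidy configuration the hull terms sum to
\[
\sum_{g}u_g(z_g)-\kappa\sum_g(z_g-z_{g-1})^2+\Ot(M^{-4}).
\]
\end{lemma}

\begin{proof}
The blocks that meet the ramps of gadget $g$ contain no twins. The clusters within any one of them are therefore determined by $z_{g-1}$ alone or by $z_g$ alone. Other blocks contribute nothing.

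Next, let $I$ be the top trace of a box that meets a ramp. If an end of $I$ is at a cut without a ramp, move that end to where it would be for shift zero. This changes $U^+(I)$ by $\Ot(M^{-4})$. Indeed, the hull of the shorter of the two intervals can be extended horizontally to a graph over the longer one. The hull of the longer can be truncated, and adjusted over one unit interval to end at the correct site. Now apply (H1), (H3), and (H4).

After these moves, $U^+(I)$ depends on at most one $z_g$, unless both ends of $I$ are at ramps. Since $c_g\equiv8\pmod{16}$, a span with an end at a ramp has at most eight blocks. The only exceptions are thus the rank one boxes from cut $c_g$ to cut $c_g+4$.

In such a box, the ends of $I$ have heights $(T-z_{g-1})/M$ and $z_g/M$. The chord joining them has nonnegative height and slope $\Ot(M^{-2})$. Every other site of $I$ with positive height is within horizontal distance $T$ of one end, and is at least $2/M$ lower than that end. So the chord is the upper hull. Its horizontal extent is $4M+O(T)$, and hence
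\[
U^+(I)=\kappa(T-z_{g-1}-z_g)^2+\Ot(M^{-4}).
\]
Finally,
\[
(T-z_{g-1}-z_g)^2=2(z_{g-1}-T/2)^2+2(z_g-T/2)^2-(z_g-z_{g-1})^2 .
\]
Collect the terms depending only on $z_g$ into $u_g$, put all constants into $u_G$, and let each $u_g$ vanish at odd arguments.
\end{proof}

\subsection{Gates}

The gates cancel the functions $u_g$, replace them by functions of our choice, and enforce tidiness.

\begin{lemma}\label{lem:program}
Let $h_1,\dots,h_G$ be functions on $\{0,\dots,T\}$ with values $\Ot(1)$. There are gate displacements $\Ot(M^{-2})$, and a number $E^0=\Ot(M^{-2})$, such that every tidy configuration has energy $E^0+\kappa W(z)+\Ot(M^{-4})$, where
\[
W(z)=\sum_g h_g(z_g)-\sum_g(z_g-z_{g-1})^2 ,
\]
and every other configuration has energy at least $E^0+M^{-2}$.
\end{lemma}

\begin{proof}
Gates are at odd cuts. We can make (\ref{eq:corner}) equal any function $f(\sigma_c)$ at such a cut, by setting $y(cM)=0$ and $y(cM+\sigma+1)=f(\sigma)-y(cM+\sigma)$. These displacements are at most $(T+1)\max|f|$ in absolute value. Let
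\[
f_g=\kappa h_g-u_g,\qquad \psi=M^{-2}+\sum_g\max|f_g|,\qquad E^0=-\psi T .
\]
Use the function $\psi\sigma$ at cut $c_g+1$, and $f_g(\sigma)-\psi\sigma$ at cut $c_g+3$. If $k$ twins fail to lie between the gates of a gadget, the corner terms at all gates sum to
\[
E^0+k\psi+\sum_g f_g(\sigma_{c_g+3}).
\]
All other terms of the energy are nonnegative. So if $k\ge1$, the energy is at least $E^0+M^{-2}$. If $k=0$ but some gadget holds an odd number of twins, then some ramp has an odd shift and contributes at least $2/M$, with the same conclusion.

For a tidy configuration the corner terms at ramps vanish. The result will follow from Lemma~\ref{lem:ramp} once we know that the gates change each hull term by only $\Ot(M^{-4})$. Interpolate the gate displacements linearly between consecutive integers. Adding this function to a hull for the ramps alone gives a graph as in (H1) for ramps and gates together, and subtracting it does the reverse. By (H3) and (H4), either operation changes the length by $\Ot(M^{-4})$.
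\end{proof}

\section{Hardness for Euclidean Sites}

\subsection{Variables and Clauses}

Assign one variable to each signal row. Group the gadgets into \emph{periods} $t=0,\dots,p+1$, where period $t$ consists of gadgets $3t+1$, $3t+2$, and $3t+3$. For $1\le t\le p$, gadget $3t+k$ stands for the $k$th literal of clause $t$.

We intend that $z_{3t}=tS+2\beta_t$ for bits $\beta_t$; necessarily $\beta_0=\beta_{p+2}=0$. A tidy configuration \emph{encodes} the value true if it has this form with $\beta_t+t$ even for all $1\le t\le p+1$, and it encodes false if these sums are all odd. It \emph{selects} a gadget if all twins of that gadget's period lie in that gadget. Call a configuration \emph{ideal} if it is tidy, encodes a value for the variable of its row, selects a gadget in every period, and selects no literal of this variable that the value makes false.

We apply Lemma~\ref{lem:program} to each signal row, letting $\sum_g h_g(z_g)$ be the sum of the following terms. Square brackets denote $1$ if the condition holds and $0$ if it does not.
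\begin{enumerate}
\item For $1\le t\le p+1$, the term $2T^2\,[z_{3t}\notin\{tS,tS+2\}]$.
\item The terms $4[z_3=S+2]$ and $4[z_{3(p+1)}=(p+1)S+2]$.
\item Whenever the variable occurs in the $k$th literal of clause $t$, the term $[z_{3t+k-1}=v]-[z_{3t+k}=v]$. Here $v\in\{tS,tS+2\}$ is the value of $z_{3t}$ in an encoding that makes this literal false.
\end{enumerate}
This completes the definition of $P$. Let $W_0=-(p+2)S^2-4p$.

\begin{lemma}\label{lem:logic}
Ideal configurations have $W=W_0$. All other tidy configurations have $W\ge W_0+1$.
\end{lemma}

\begin{proof}
If a term of the first type is nonzero, $W\ge2T^2-T^2-p\ge0$. Otherwise the bits $\beta_t$ are defined, and period $t$ holds $S+2(\beta_{t+1}-\beta_t)$ twins. Let $X_t$ be the sum of the pairwise products of the numbers of twins in its three gadgets. Then $X_t$ is a nonnegative integer, and is zero exactly when a gadget of the period is selected. The differences $\beta_{t+1}-\beta_t$ sum to zero, so
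\[
-\sum_g(z_g-z_{g-1})^2=-(p+2)S^2-4\sum_{t=0}^{p+1}(\beta_{t+1}-\beta_t)^2+2\sum_tX_t .
\]
The terms of the second type cancel the squares for $t=0$ and $t=p+1$. Let $Y_t$ be the term of the third type for period $t$, or zero if there is none. Then
\[
W=W_0+4\sum_{t=1}^p[\beta_t=\beta_{t+1}]+\sum_t(2X_t+Y_t).
\]
If $X_t>0$, then $2X_t+Y_t\ge1$. If $X_t=0$, then $Y_t=1$ when $z_{3t}=v$ and gadget $3t+k$ is selected, and $Y_t=0$ otherwise. Thus all the summands are nonnegative integers, and they all vanish exactly for ideal configurations.
\end{proof}

\subsection{Making the Rows Agree}

Write $E_i$ and $E_i^0$ for the energy of signal row $i$ and its constant from Lemma~\ref{lem:program}. Define a threshold and a gap by
\[
K_0=V_0-(4n-2)+\sum_i(E_i^0+\kappa W_0),\qquad
\gamma=\frac{S^2}{200N}=\frac{50m^2\rho}{M^{7/2}} .
\]
Our choice of the exponent $7/2$ makes $\gamma$ much larger than the errors $\Ot(M^{-4})$ and much smaller than $\kappa$.

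\begin{lemma}\label{lem:sound}
Any clustering of $P$ with total perimeter at most $K_0+\gamma/2$ is canonical. Its signal rows are ideal, and the values that they encode satisfy $\varphi$.
\end{lemma}

\begin{proof}
The cost is at most $V_0+\Ot(M^{-2})$, so the clustering is canonical by Theorem~\ref{thm:stable}. For a box with top trace $I$, form a polygon from the upper hull of $I$, the bottom trace, and two sides joining their ends. The top is nearly horizontal and the sides are nearly vertical, so this polygon is convex, and its perimeter is at most that of the box. The sides are at least as long as their vertical extents, which are $H_r+y(\min I)$ and $H_r+y(\max I)$. Hence the charge of the box is at least
\begin{equation}\label{eq:box}
a+b+2H_r+U^+(I)+y(\min I)+y(\max I).
\end{equation}
A cluster $I$ within a row has charge exactly $2|I|+U^+(I)+U^-(I)$. Summing, the cost is at least $V_0+\sum_iE_i$. By Lemmas~\ref{lem:program} and~\ref{lem:logic}, the total perimeter is at least $K_0-\Ot(M^{-4})$, and this bound increases by $\kappa$ if some signal row is not ideal. So all are ideal.

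Suppose that two signal rows select different gadgets $g<g'$ in one period. At cut $gw_{q-1}/M$, which lies between gadgets $g$ and $g+1$, their shifts differ by at least $S-2$. One of them, row $i$, therefore has a shift there that differs by at least $S/4$ from that of the top row of $P$. Two boxes of rank $q$ and width $w_{q-1}$ meet at this cut.

If the shifts of the top and bottom rows differ by at least $S/8$, then the polygon of either box has a side of horizontal extent at least $S/8$. If not, the shift of row $i$ is larger than both or smaller than both. In one of the two boxes, the end site of row $i$ then lies outside the side of the polygon. Insert it as a vertex. The polygon remains convex, and its side now travels at least $S/4$ horizontally. In both cases some side, of vertical extent $h\le N$, has length at least
\[
\sqrt{h^2+(S/8)^2}\ge h+\frac{S^2}{192N}\ge h+\gamma .
\]
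The total perimeter is then at least $K_0+\gamma-\Ot(M^{-4})$, a contradiction.

So all signal rows select the same literal in each clause. In particular the row of that literal's own variable selects it, and therefore the literal is true.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, some clustering of $P$ has a drawing of length at most $K_0+\gamma/4$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Choose the gadget of a true literal in each clause, and any gadget in the first and last periods. Give each signal row an ideal configuration that encodes its value and selects these gadgets, with the twins of gadget $g$ between cuts $c_g+1$ and $c_g+2$. Give the other row of its rank one bundle the same configuration. At every cut, the shifts of any two rows now differ by at most $2$.

Draw each cluster within a row as its convex hull. Draw each box as the polygon bounded by the upper hull of its top trace, its bottom trace, the path through the first sites of all its rows, and the path through the last sites. The sides of these polygons are nearly vertical and their tops nearly horizontal, so they are simple and each region lies within that of its parent. The facing sides of a left and right sibling are disjoint, since their corresponding vertices differ by $1$ horizontally and by $\Ot(1/M)$ vertically. All other siblings are separated by a horizontal or vertical line. So this is a drawing.

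The boundary length of a box, plus $2$, exceeds (\ref{eq:box}) only by the amount that its sides exceed their vertical extents. An edge of a side within a rank one bundle is vertical. Every other edge of a side has horizontal extent at most $2$ and vertical extent at least $R/2$, so it contributes at most $4/R$. A box has at most $m$ such edges, and has none if its rank is one. There are fewer than $m/2$ bundles of rank two or more, each with at most $2N/R=2\rho$ boxes. The total contribution is thus at most $4m^2\rho/R<\gamma/10$. By Lemmas~\ref{lem:program} and~\ref{lem:logic}, the drawing has length at most $K_0+\gamma/10+\Ot(M^{-4})$.
\end{proof}

\subsection{Completing the Reduction}

\begin{lemma}\label{lem:gap}
From $\varphi$ we can compute in polynomial time a set $P^*$ of sites with polynomially bounded integer coordinates, and a polynomially bounded integer $K$, with the following properties. If $\varphi$ is satisfiable, some clustering of $P^*$ has a drawing of length at most $K$. Otherwise, every clustering of $P^*$ has total perimeter at least $K+10$.
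\end{lemma}

\begin{proof}
The set $P$ has polynomial size and diameter, and its $x$-coordinates are integers. The functions $u_g$ are sums of explicit hull lengths and rational numbers. So the heights of the sites and the number $K_0$ can be computed to any inverse polynomial accuracy in polynomial time. Round the heights to multiples of $\delta$, where $1/\delta$ is an integer, treating all undisplaced sites of a row alike. The construction of the drawing in Lemma~\ref{lem:complete} applies unchanged to the rounded sites. Each perimeter and each boundary length changes by $O(n\delta)$. If $\delta$ is a sufficiently small multiple of $\gamma/n^2$, a gap of at least $\gamma/5$ remains between the bounds of Lemmas~\ref{lem:sound} and~\ref{lem:complete}. Scale by $1/\delta$ and choose $K$ so that $K$ and $K+10$ lie in the scaled gap.
\end{proof}

\begin{theorem}\label{thm:euclid}
Minimum total perimeter clustering and shortest pants decomposition are strongly NP-hard for sites in the Euclidean plane. Neither has a fully polynomial time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
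\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:draw} and~\ref{lem:gap}. If $\varphi$ is satisfiable, the minimum total perimeter is at most $K$, and the infimum of the lengths of pants decompositions is at most $K-\per{P^*}$. Otherwise, each exceeds its bound by at least $10$. Since $K$ is polynomially bounded, a fully polynomial approximation scheme would distinguish the two cases.
\end{proof}

Because of the gap, it makes no difference whether the curves must be disjoint or, as in~\cite{PT}, are allowed to touch so that the infimum is attained.

\begin{corollary}\label{cor:convex}
There is a planar set of sites for which every pants decomposition of length sufficiently close to the infimum has a nonconvex curve.
\end{corollary}

\begin{proof}
Choose a satisfiable $\varphi$ that forces the variables of the top three signal rows to be true, false, and true. By Lemmas~\ref{lem:draw}, \ref{lem:sound}, and~\ref{lem:complete}, a pants decomposition of $P$ within $\gamma/4$ of the infimum has a canonical clustering that encodes these values. At cut $3w_{q-1}/M$, the first and third of these rows have equal shifts, and the shift of the second differs from theirs by $2$. Two boxes of rank $q$ meet at this cut, and a site of one lies in the interior of the convex hull of the other.
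\end{proof}

\section{Hyperbolic Sites and Triangulated Surfaces}

As in~\cite{Epp}, we use the Klein model to compare hyperbolic and Euclidean lengths.

\begin{theorem}\label{thm:hyp}
Minimum total perimeter clustering and shortest pants decomposition are NP-hard for sites in the hyperbolic plane, given by rational coordinates in the Klein model.
\end{theorem}

\begin{proof}
In this model, hyperbolic and Euclidean convex hulls coincide. The hyperbolic length of any curve is at least its Euclidean length. Within Euclidean distance $\epsilon$ of the center, it is at most $1/(1-\epsilon^2)$ times the Euclidean length. Scale $P^*$ by a rational factor so that it lies within distance $1/(2K)$ of the center. The lower bounds in the proof of Theorem~\ref{thm:euclid} are preserved, and the upper bounds increase by less than one scaled unit.
\end{proof}

A \emph{combinatorial surface} is a surface with an embedded edge-weighted graph whose faces are disks. Curves are walks in the graph. They may share vertices and edges, and count as simple and disjoint if an arbitrarily small perturbation makes them so~\cite{CHM,CL}.

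\begin{theorem}\label{thm:surf}
Shortest pants decomposition is NP-hard on combinatorial surfaces of genus zero with boundary, and on closed orientable combinatorial surfaces. In both cases this holds even if the graph is a triangulation with unit weights.
\end{theorem}

\begin{proof}
Let $L=K-\per{P^*}$. Take the arrangement of all segments between pairs of sites of $P^*$, together with an enclosing square and a segment connecting the square to the rest. Weight the edges by their Euclidean lengths. Replace each site by a tiny hole, bounded by a cycle of edges of weight zero, and call the resulting surface $\Sigma$.

If $\varphi$ is satisfiable, the offset curves from Lemma~\ref{lem:draw} follow the edges of the arrangement and pass around the holes. They give a pants decomposition of $\Sigma$ of weight at most $L$, using polynomially many edges. Conversely, any pants decomposition of $\Sigma$ defines a clustering. A closed walk homotopic to the curve around a cluster $C$ winds around every hole of $C$. When the holes shrink to points, the walk becomes a polygon whose convex hull contains $C$, so its weight is at least $\per{C}$. Thus, if $\varphi$ is unsatisfiable, any walks homotopic to the curves of a pants decomposition have total weight at least $L+10$.

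To obtain a closed surface, attach to each boundary cycle of $\Sigma$ a cylinder, formed as the product of the cycle with an edge. Give weight $K+10$ to the edges joining its two ends. Close its far end with a one-holed torus, all of whose edges have weight zero. A pants decomposition of $\Sigma$ extends to the closed surface at no cost, by adding the boundary of each torus and one curve inside it. In the other direction, suppose that the curves of a pants decomposition are homotopic to walks of total weight less than $L+10$. These walks avoid the middle circle of every cylinder. An essential simple curve having intersection number zero with all curves of a pants decomposition is isotopic to one of them. So, up to isotopy, the decomposition includes all the middle circles, and hence a pants decomposition of $\Sigma$. The walks for the latter lie in $\Sigma$ and are homotopic to their curves there. It follows that $\varphi$ is satisfiable.

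Finally, multiply the weights of either surface by a large polynomial factor and round them up to positive integers. This preserves a gap. Subdivide each edge into unit edges. Fill each face of boundary length $\ell$ with a cylindrical grid of circumference and height $\ell$, add a diagonal to each grid square, and close the far end by a cone. Any path through this disk between two boundary vertices can be replaced by a path along the boundary that is no longer. So the shortest length in each homotopy class is unchanged, and both bounds continue to hold.
\end{proof}

\section{Conclusion}

We have shown that minimizing the total perimeter of a hierarchical clustering, or the total length of a pants decomposition, is NP-hard in both the Euclidean and the hyperbolic plane, and that the second problem is NP-hard on triangulated surfaces. We do not claim that the geometric problems belong to NP. As with the Euclidean traveling salesman problem, checking a solution involves comparing sums of irrational lengths.

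Our reduction has polynomial size, but the polynomial has high degree, so it gives only a weak quantitative lower bound for exact algorithms. It would be interesting to know whether the planar pants problem can be solved in time exponential in roughly $\sqrt n$, and whether that would be optimal.

The gap that we obtain is inverse polynomial. For pants in the Euclidean plane, the approximation scheme of~\cite{PT} rules out a constant gap unless $\mathrm{P}=\mathrm{NP}$, but on surfaces of unbounded genus much stronger inapproximability may hold. Lastly, our closed surfaces are far from having constant curvature, and our methods leave open the complexity of shortest pants decomposition on closed hyperbolic surfaces.

\begin{thebibliography}{99}

\bibitem{Fence}
M.~Abrahamsen, A.~Adamaszek, K.~Bringmann, V.~Cohen-Addad, M.~Mehr, E.~Rotenberg, A.~Roytman, and M.~Thorup.
Fast fencing. \emph{Proc. 50th ACM Symp. Theory of Computing}, 2018. arXiv:1804.00101.

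\bibitem{CCELW}
E.~W. Chambers, \'E.~Colin de Verdi\`ere, J.~Erickson, F.~Lazarus, and K.~Whittlesey.
Splitting (complicated) surfaces is hard. \emph{Computational Geometry} 41, 2008.

\bibitem{Col}
\'E.~Colin de Verdi\`ere.
Computational topology of graphs on surfaces. \emph{Handbook of Discrete and Computational Geometry}, 3rd edition, chapter 23. arXiv:1702.05358.

\bibitem{CHM}
\'E.~Colin de Verdi\`ere, A.~Hubard, and A.~de Mesmay.
Discrete systolic inequalities and decompositions of triangulated surfaces. \emph{Discrete \& Computational Geometry} 53, 2015. arXiv:1408.4036.

\bibitem{CL}
\'E.~Colin de Verdi\`ere and F.~Lazarus.
Optimal pants decompositions and shortest homotopic cycles on an orientable surface. \emph{J. ACM} 54(4), 2007.

\bibitem{Das}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering. \emph{Proc. 48th ACM Symp. Theory of Computing}, 2016.

\bibitem{Epp}
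D.~Eppstein.
Squarepants in a tree: sum of subtree clustering and hyperbolic pants decomposition. \emph{ACM Trans. Algorithms} 5(3), 2009. arXiv:cs/0604034.

\bibitem{EH}
J.~Erickson and S.~Har-Peled.
Optimally cutting a surface into a disk. \emph{Discrete \& Computational Geometry} 31(1):37--59, 2004.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{GPY}
L.~Guth, H.~Parlier, and R.~Young.
Pants decompositions of random surfaces. \emph{Geometric and Functional Analysis} 21, 2011. arXiv:1011.0612.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal. \emph{Proc. 22nd ACM-SIAM Symp. Discrete Algorithms}, 2011.

\bibitem{Par}
H.~Parlier.
The full length of short pants. arXiv:2611.12473, 2026.

\bibitem{PT}
S.-H. Poon and S.~Thite.
Pants decomposition of the punctured plane. \emph{Proc. 22nd European Workshop on Computational Geometry}, 2006. arXiv:cs/0602080.

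\end{thebibliography}

\end{document}
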